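# Spin waves, zero-point energy and sound damping in magnetized BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a uniform polarized Bose–Einstein condensate (BEC) of atoms with arbitrary integer spin $F$. We keep the full magnetic dipole interaction and go beyond the self-consistent field approximation. From the coupled spectrum of density and spin waves we obtain the Lee–Huang–Yang (LHY) energy as a function of the magnetic field. At every finite field it strictly exceeds the single-component expression now used for spinor dipolar droplets. At zero field and at the collapse threshold the ratio has a closed form, equal to $2.39$ for $F=1$. Critical atom numbers of droplets near the threshold grow by the same factor. We also show that at zero field and temperature, sound travelling along the magnetization decays into spin waves at a rate proportional to $k$, instead of Beliaev's $k^5$.

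## I. Introduction

Dipolar condensates are usually described with all magnetic moments frozen along an external field [1]. Experiments in very weak fields have released the spin [2,3], so its dynamics must be included.

Andreev [4] studied the linear waves of a uniform magnetized spin-1 BEC in the self-consistent field approximation. He reported an isotropic Bogoliubov mode and spin waves with constant frequencies. The spectrum without dipolar forces is due to Ho and to Ohmi and Machida [5]. Dipolar spin waves in solids go back to Holstein and Primakoff [6]. Linear modes of spinor dipolar condensates were studied in Refs. [7–9]. Babichenko and Polishchuk [10] considered the ground state and spectrum of a three-dimensional dipolar gas with arbitrary spin. We have seen only part of the abstract of that paper, and we claim no priority for the linear spectrum, which is our starting point.

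The LHY energy [11] is known for frozen dipoles [12], for spinor gases without dipolar forces [13], and for mixtures [14]. Recently it was obtained for two Zeeman states with dipolar exchange, with the terms that change the magnetization omitted [15]. The theory of zero-field spinor dipolar droplets [16,17] uses the frozen-dipole formula, on the ground that the condensate is fully polarized. That argument holds for interactions that conserve spin [13]. We show that it fails for the dipolar interaction, and we derive the formula that replaces it.

At zero temperature, phonons in an ordinary condensate have a decay rate proportional to $k^5$ [18]. Syromyatnikov [19] showed that dipolar forces cause anomalously large damping of long-wavelength magnons in a Heisenberg ferromagnet at finite temperature. We find a related effect for the sound of a superfluid at zero temperature.

Sec. II gives the model and Sec. III its quadratic Hamiltonian. Sec. IV describes the spectrum. The main results are the zero-point energy in Sec. V and the damping in Sec. VI. Sec. VII summarizes them and states their limits.

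## II. Model

We use Gaussian units with $\hbar=1$. The atoms have mass $m$, integer spin $F\ge1$ and magnetic moment $\gamma\hat{\mathbf s}$. Their interaction in momentum space is

$$\sum_{S\ \rm even}g_SP_S+D\Big[(\hat{\mathbf k}\cdot\hat{\mathbf s}_1)(\hat{\mathbf k}\cdot\hat{\mathbf s}_2)-\tfrac13\hat{\mathbf s}_1\cdot\hat{\mathbf s}_2\Big],\qquad D=4\pi\gamma^2,$$

where $P_S$ projects on total spin $S$. The last term is a contact interaction, and we absorb it by defining

$$\tilde g_S=g_S-\frac D6\,[S(S+1)-2F(F+1)].$$

Let $\mathbf f=\psi^\dagger\hat{\mathbf s}\psi$ be the spin density. Fourier components in the volume $V$ are normalized with $V^{-1/2}$. The Hamiltonian is

$$H=\int\psi^\dagger\Big(-\frac{\nabla^2}{2m}-\Delta\hat s_z\Big)\psi+\frac12\sum_S\tilde g_S\int(\psi\otimes\psi)^\dagger P_S(\psi\otimes\psi)+\frac D2\sum_{\mathbf k\ne0}:|\hat{\mathbf k}\cdot\mathbf f_{\mathbf k}|^2:.\tag{1}$$

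We consider the bulk of a long sample magnetized along its axis $z$. There is then no static demagnetizing field, and $\Delta=\gamma B_0$. For other shapes $B_0$ stands for the internal field.

The condensate has density $n$ and occupies the state $s_z=F$. Let $a>0$ be the scattering length of two such atoms at zero field. We write

$$g=g_{2F}=\frac{4\pi a}{m},\qquad \varepsilon_{dd}=\frac{DF^2}{3g}=\frac{a_{dd}}a,$$

$$G=\tilde g_{2F}n=gn(1-\varepsilon_{dd}),\qquad U=DF^2n=3gn\,\varepsilon_{dd},\qquad \eta=\frac1{2F}.\tag{2}$$

The model of Ref. [4], without its finite-range constant $\Upsilon_2$, is a special case with $F=1$ and $G=-n(\Upsilon+4\pi\gamma^2)$.

We assume $na^3\ll1$. We also assume that $(m\Delta)^{-1/2}$ is much larger than $a$, $a_{dd}$ and the range of the forces. This leaves the ratio $\Delta/gn$ arbitrary.

## III. Method of solution

We put $\psi_{F-j}=\sqrt n\,\delta_{j0}+a_j$ and expand $H-\mu N$ to second order, with $\mu=G-F\Delta$.

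The contact term conserves the spin projection, so it creates pairs only in the component $j=0$. Together with the one-body term, it gives an atom with $j\ge1$ the energy $E_k+\Delta_j$, where $E_k=k^2/2m$ and

$$\Delta_j=j\Delta+2n\sum_{S\ \rm even}|\langle S,2F-j|F,F;F,F-j\rangle|^2(\tilde g_S-\tilde g_{2F}).\tag{3}$$

For $j=1$ only $S=2F$ contributes, and so $\Delta_1=\Delta$. If all $g_S$ are equal, $\Delta_j=j(\Delta+gn\,\varepsilon_{dd}/F)$ for $j\geq2$.

In the last term of (1) we need only the linear part of $\mathbf f$:

$$\delta f_z=F\sqrt n\,(a_0+a_0^\dagger),\qquad \delta f_x+i\,\delta f_y=\sqrt{2Fn}\,a_1 .$$

For each pair $\pm\mathbf k$, choose the direction with polar angle $\theta\le\pi/2$. Let $\mathbf l$ be the unit vector along its projection on the $xy$ plane, and let $\mathbf t=\hat{\mathbf z}\times\mathbf l$. Let $x_1,p_1$ be the quadratures of $a_0$, so that $\delta n=\sqrt{2n}\,x_1$. Define the quadratures of $a_1$ by

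$$\delta\mathbf f_\perp=\sqrt{Fn}\,(x_2\mathbf l+p_2\mathbf t).\tag{4}$$

Then $[x_{i\mathbf k},p^\dagger_{j\mathbf k}]=i\delta_{ij}$ and

$$\hat{\mathbf k}\cdot\delta\mathbf f=\pm F\sqrt{2n}\,(x_1\cos\theta+\sqrt\eta\,x_2\sin\theta).$$

The quadratic Hamiltonian is therefore

$$H_2=\frac12\sum_{\mathbf k\neq0}\big[p^\dagger Tp+x^\dagger(T+2W)x-\operatorname{tr}(T+W)\big]+\sum_{\mathbf k}\sum_{j\ge2}(E_k+\Delta_j)a_{j\mathbf k}^\dagger a_{j\mathbf k},\tag{5}$$

$$T=\begin{pmatrix}E_k&0\\0&E_k+\Delta\end{pmatrix},\qquad W=\begin{pmatrix}G+U\cos^2\theta&U\sqrt\eta\,\sin\theta\cos\theta\\U\sqrt\eta\,\sin\theta\cos\theta&\eta U\sin^2\theta\end{pmatrix}.\tag{6}$$

The trace in (5) comes from normal ordering.

The frozen-dipole theory keeps only $W_{11}$. The elements $W_{12}$ and $W_{22}$ describe two atoms leaving the condensate with one or two spin flips. They are present even though the condensate is fully polarized.

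## IV. Elementary excitations

The equations of motion give $\ddot x=-T(T+2W)x$. Besides the $2F-1$ branches $E_k+\Delta_j$, there are two coupled branches:

$$\omega_\pm^2=\frac{A+B}2\pm\sqrt{\frac{(A-B)^2}4+4\eta U^2E_k(E_k+\Delta)\sin^2\theta\cos^2\theta},\tag{7}$$

$$A=E_k(E_k+2W_{11}),\qquad B=(E_k+\Delta)(E_k+\Delta+2W_{22}).$$

The quadratic form in (5) is nonnegative for all $\mathbf k$ if and only if

$$G\ge0,\qquad\Delta\ge0,\qquad\Delta_j\ge0\quad(j\ge2).\tag{8}$$

These conditions are sufficient because $G\ge0$ implies $W\ge0$. Their necessity follows by taking $\theta=\pi/2$ and $k\to0$. We assume (8) unless stated otherwise.

For $\Delta>0$ and $k\to0$, Eq. (7) gives

$$\omega_+^2=\Delta(\Delta+2\eta U\sin^2\theta),\qquad \omega_-^2=\frac{k^2}m\Big[G+\frac{U\Delta\cos^2\theta}{\Delta+2\eta U\sin^2\theta}\Big].\tag{9}$$

The first expression is the magnetostatic spin wave [6], since $2\eta U=4\pi\gamma M_0$ with $M_0=\gamma Fn$. It replaces the constant frequencies of Ref. [4]. The second reduces to the frozen-dipole sound [1] for $\Delta\gg\eta U$. The isotropic mode of Ref. [4], $\omega^2=E_k(E_k+2G)$, is the density branch at $\theta=\pi/2$.

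At $\Delta=0$ the matrix $T$ is a multiple of the identity, so the normal modes are the eigenvectors of $W$:

$$\omega_\pm^2=E_k(E_k+2\lambda_\pm),\tag{10}$$

$$\lambda_\pm=\frac w2\pm\sqrt{\frac{w^2}4-\eta GU\sin^2\theta},\qquad w=G+U(\cos^2\theta+\eta\sin^2\theta).$$

For $G>0$ and $\theta\ne0$ both branches are linear at small $k$, with velocities $c_\pm=\sqrt{\lambda_\pm/m}$.

## V. Zero-point energy

The zero-point energy density of (5) is

$$\mathcal E(\Delta)=\frac12\int\frac{d^3k}{(2\pi)^3}\Big[\omega_++\omega_--\operatorname{tr}(T+W)+\frac{\operatorname{tr}W^2}{2E_k}\Big].\tag{11}$$

As usual [11,12], the last term removes the second Born contribution, which is already contained in the zero-field scattering length $a$. Here that contribution includes the intermediate spin states $(F,F)$, $(F,F-1)$ and $(F-1,F-1)$. They give $W_{11}^2$, $2W_{12}^2$ and $W_{22}^2$ respectively.

We compare (11) with the frozen-dipole result [12],

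$$\mathcal E_{\rm fr}=\mathcal E_0Q_5,\qquad Q_5=\big\langle(W_{11}/gn)^{5/2}\big\rangle,\qquad\mathcal E_0=\frac{64}{15\sqrt\pi}\,gn^2\sqrt{na^3}.\tag{12}$$

Angular brackets denote $\int_0^1du$ with $u=\cos\theta$.

### A. Zero field

By (10), the integral (11) splits into two copies of the standard integral

$$\frac12\int\frac{d^3k}{(2\pi)^3}\Big[\sqrt{E_k(E_k+2\lambda)}-E_k-\lambda+\frac{\lambda^2}{2E_k}\Big]=\frac{8m^{3/2}}{15\pi^2}\lambda^{5/2},$$

as it does for mixtures [14]. Hence

$$\boxed{\ \mathcal E(0)=\mathcal E_0\,\chi_F,\qquad\chi_F(\varepsilon_{dd})=\frac{\big\langle\lambda_+^{5/2}+\lambda_-^{5/2}\big\rangle}{(gn)^{5/2}}\ }\tag{13}$$

For weak dipolar forces, $\lambda_+=W_{11}+W_{12}^2/gn+O(\varepsilon_{dd}^3)$ and $\lambda_-=O(\varepsilon_{dd})$. The required averages are

$$\langle W_{12}^2\rangle=\tfrac2{15}\eta U^2,\qquad\langle W_{22}^2\rangle=\tfrac8{15}\eta^2U^2.\tag{14}$$

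Since $Q_5=1+\frac32\varepsilon_{dd}^2+O(\varepsilon_{dd}^3)$, we find

$$\chi_F=1+\frac32\,\frac{F+1}F\,\varepsilon_{dd}^2+O(\varepsilon_{dd}^{5/2}).\tag{15}$$

For $F=1$ the spin waves double the leading dipolar correction.

At the collapse threshold $\varepsilon_{dd}=1$ we have $\lambda_-=0$ and $\lambda_+=3gn[\eta+(1-\eta)u^2]$, while $Q_5=3^{5/2}/6$. Put $I_p=\int_0^1[\eta+(1-\eta)u^2]^p\,du$. Integration by parts gives

$$(2p+1)I_p=1+2p\eta I_{p-1},\qquad I_{-1/2}=\frac{\operatorname{artanh}\sqrt{1-\eta}}{\sqrt{1-\eta}}.$$

The ratio $R_F=\chi_F(1)/Q_5(1)=6I_{5/2}$ is therefore

$$\boxed{\ R_F=1+\frac54\eta+\frac{15}8\eta^2+\frac{15}8\eta^3\,\frac{\operatorname{artanh}\sqrt{1-\eta}}{\sqrt{1-\eta}},\qquad\eta=\frac1{2F}\ }\tag{16}$$

| $F$ | 1 | 2 | 3 | 6 |
|---|---|---|---|---|
| $R_F$ | 2.39 | 1.47 | 1.28 | 1.12 |

The same fluctuations reduce the magnetization. Each branch contains a density $(m\lambda_\pm)^{3/2}/3\pi^2$ of noncondensed atoms. A fraction $Z_\pm$ of them has $s_z=F-1$, where $Z_\pm$ is the squared second component of the normalized eigenvector of $W$:

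$$Z_\pm=\pm\frac{W_{22}-\lambda_\mp}{\lambda_+-\lambda_-}.\tag{17}$$

Thus

$$M=\gamma Fn-\frac{\gamma m^{3/2}}{3\pi^2}\big\langle Z_+\lambda_+^{3/2}+Z_-\lambda_-^{3/2}\big\rangle .\tag{18}$$

Full polarization fails at relative order $\sqrt{na^3}$, which is the order of the LHY term itself.

### B. Arbitrary field

We now show that

$$\mathcal E(\Delta)=\frac{2\pi\,\delta a}m\,n^2+\mathcal E_*(\Delta),\qquad\delta a=\frac6{5F}\Big(1+\frac{\sqrt2}F\Big)a_{dd}^2\sqrt{m\Delta},\tag{19}$$

where, for $0<\varepsilon_{dd}\le1$,

$$\boxed{\ \mathcal E_*(\Delta)>\mathcal E_{\rm fr}\quad\text{for all }0\le\Delta<\infty,\qquad\lim_{\Delta/gn\to\infty}\mathcal E_*(\Delta)=\mathcal E_{\rm fr}\ }\tag{20}$$

The first term in (19) is a two-body effect, the shift of the scattering length with the field. It comes from the one-flip and two-flip channels that cause dipolar relaxation when $\Delta<0$ [20]. The term $\mathcal E_*$ is the many-body correction.

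Introduce the diagonal matrix $K=2T(\nu^2+T^2)^{-1}$ and put $X=W^{1/2}KW^{1/2}\ge0$. Since $\omega_\pm^2$ are the eigenvalues of $T(T+2W)$,

$$\det(1+X)=\frac{(\nu^2+\omega_+^2)(\nu^2+\omega_-^2)}{\det(\nu^2+T^2)}.$$

Elementary integration over all real $\nu$ gives

$$\int\frac{d\nu}{2\pi}\ln\det(1+X)=\omega_++\omega_--\operatorname{tr}T,$$

$$\int\frac{d\nu}{2\pi}\operatorname{tr}X=\operatorname{tr}W,\qquad\int\frac{d\nu}{2\pi}\,\frac{\operatorname{tr}X^2}2=\sum_{ij}\frac{W_{ij}^2}{T_{ii}+T_{jj}}.$$

Substitution in (11) yields

$$\mathcal E=\frac12\int\frac{d^3k}{(2\pi)^3}\sum_{ij}W_{ij}^2\Big[\frac1{2E_k}-\frac1{T_{ii}+T_{jj}}\Big]+\mathcal E_*,$$

$$\mathcal E_*=\frac12\int\frac{d^3k\,d\nu}{(2\pi)^4}\operatorname{tr}\Phi(X),\qquad\Phi(x)=\ln(1+x)-x+\frac{x^2}2=\int_0^x\frac{t^2\,dt}{1+t}.\tag{21}$$

For a channel with $j$ spin flips,

$$\int\frac{d^3k}{(2\pi)^3}\Big[\frac1{2E_k}-\frac1{2E_k+j\Delta}\Big]=\frac{m\sqrt{jm\Delta}}{4\pi}.$$

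Together with (14) and $U=12\pi a_{dd}n/m$, this gives (19).

To prove the inequality in (20), let $X_{\rm fr}$ be the matrix $X$ with $K_{22}$ set to zero. Its eigenvalues are $0$ and $K_{11}W_{11}$, so inserting it in (21) gives $\mathcal E_{\rm fr}$. The difference $X-X_{\rm fr}$ is nonnegative, and its trace $K_{22}W_{22}$ is positive for $\theta\ne0$. By the min–max principle, neither eigenvalue decreases from $X_{\rm fr}$ to $X$, and at least one increases. Since $\Phi$ is strictly increasing, $\mathcal E_*>\mathcal E_{\rm fr}$.

For the limit, note that $X\to X_{\rm fr}$ pointwise as $\Delta\to\infty$. With $r=\sqrt{\nu^2+E_k^2}$ we have $\|X\|\le2(G+U)/r$ for all $\Delta\ge0$. Also $\Phi(x)\le\min(x^2/2,x^3/3)$. The integrand is thus bounded by a constant times $\min(r^{-2},r^{-3})$, and the radial measure is proportional to $r^{3/2}dr$. This bound is integrable, so dominated convergence completes the proof of (20).

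### C. Consequence for droplets

Refs. [16,17] describe self-bound droplets by adding $\mathcal E_0\operatorname{Re}Q_5$ to the Gross–Pitaevskii energy density, with $\varepsilon_{dd}>1$. This uses the local density approximation and discards the imaginary part caused by unstable soft modes. We adopt the same two prescriptions in this subsection. At zero field the LHY coefficient must then be multiplied by $R=\operatorname{Re}\chi_F/\operatorname{Re}Q_5$.

The effect on the solutions follows from scaling. If $\psi(\mathbf r,t)$ solves the old equation in free space at zero field, then

$$R^{-1}\psi(\mathbf r/R,\,t/R^2)\tag{22}$$

solves the corrected one, because every term acquires the same factor $R^{-3}$. Shapes and stability are preserved. Atom numbers and lengths are multiplied by $R$, and densities by $R^{-2}$.

As $\varepsilon_{dd}\to1^+$, $R$ tends to $R_F$. For $F=1$ the critical atom number is then $2.39$ times larger than the frozen-dipole formula predicts, and the corresponding density is $5.7$ times smaller.

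The main example of Refs. [16,17] has $F=1$ and $\varepsilon_{dd}=1.2$. There $\lambda_-\le0$, so $\lambda_+\ge w=gn(1.6+1.8u^2)$. Jensen's inequality gives $\operatorname{Re}\chi_1\ge2.2^{5/2}$. Since $W_{11}\le3.4\,gn\,u^2$, we also have $\operatorname{Re}Q_5\le3.4^{5/2}/6$. Hence $R\ge6(11/17)^{5/2}>2$ in that example.

## VI. Damping of sound

Let $\Delta=0$, $0<\varepsilon_{dd}<1$ and $\Delta_j>0$ for $j\ge2$. Consider a long-wavelength phonon with $\mathbf k\parallel\hat{\mathbf z}$. By (6) it is a pure density wave, with $\omega_k=c_\parallel k$ and $mc_\parallel^2=G+U$.

This wave carries a longitudinal magnetic field, which changes the local Zeeman splitting by $-DF\,\delta n$. A tilt of the spins lowers $f_z$ by $\delta\mathbf f_\perp^2/2Fn$. The resulting coupling is

$$H_3=-DF\int\delta n\,\frac{\delta\mathbf f_\perp^2}{2Fn}.\tag{23}$$

It contains no gradients. Appendix A lists the other cubic terms and shows that their amplitudes are smaller by at least one power of momentum.

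In a mode $\sigma=\pm$ with momentum $\mathbf q$, the squared zero-point amplitudes of $x$ and $p$ are

$$\frac{E_q}{2\omega_\sigma}\simeq\frac q{4mc_\sigma},\qquad\frac{\omega_\sigma}{2E_q}\simeq\frac{mc_\sigma}q.\tag{24}$$

The term $p_2\mathbf t$ therefore dominates in (4).

Let the phonon decay into $(\mathbf q,\sigma)$ and $(\mathbf q',\sigma')$, with $\mathbf q'=\mathbf k-\mathbf q$. The transverse momenta are opposite, so $(\mathbf t\cdot\mathbf t')^2=1$. From (4), (17), (23) and (24), the squared matrix element is

$$|\mathcal M|^2=\frac{D^2F^2}V\,\frac{nk}{2mc_\parallel}\,\frac{m^2ZZ'cc'}{qq'}.$$

Unprimed and primed symbols refer to the two final quanta. The golden rule gives

$$\frac1\tau=2\pi\cdot\frac12\sum_{\sigma\sigma'}V\int\frac{d^3q}{(2\pi)^3}\,|\mathcal M|^2\,\delta(\omega_k-cq-c'q').$$

Put $\rho=q_\perp^2$, so that $d^3q=\pi\,d\rho\,dq_z$. Integrating over $\rho$ and using (2), we obtain

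$$\boxed{\ \frac1{\omega_k\tau}=\frac{9\sqrt\pi}2\,\frac{\varepsilon_{dd}^2\,J}{F^2\sqrt{1+2\varepsilon_{dd}}}\,\sqrt{na^3}\ }\tag{25}$$

$$J=\frac1{c_\parallel}\sum_{\sigma\sigma'}\int dq_z\,\frac{ZZ'cc'}{qq'\,\partial_\rho(cq+c'q')}\bigg|_{cq+c'q'=c_\parallel k}.\tag{26}$$

The integral runs over those $q_z$ for which the energy condition has a solution.

The quantities $Z$ and $c$ depend only on direction. Rescaling $\mathbf q$ by $k$ therefore shows that $J$ is independent of $k$ and depends only on $\varepsilon_{dd}$ and $F$. Appendix B proves that $0<J<\infty$. Thus the decay rate is linear in $k$, and the loss per period does not vanish at long wavelengths.

The coefficient has a closed form for $\varepsilon_{dd}\ll1$. By Appendix B, channels other than $(-,-)$ contribute only $O(\varepsilon_{dd}^2)$ to $J$. In the $(-,-)$ channel $Z_-\to1$ and $c_-\to v\sin\theta$, with $mv^2=\eta U$. Energy conservation fixes $q_\perp=c_\parallel k/2v\gg k$, so $q'\simeq q$. Then

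$$J\simeq\frac v{c_\parallel}\int_{-\infty}^\infty\frac{q_\perp^3\,dq_z}{(q_\perp^2+q_z^2)^2}=\frac{\pi v}{2c_\parallel},$$

and (25) becomes

$$\frac1{\omega_k\tau}\simeq\frac{9\pi}8\Big(\frac{\varepsilon_{dd}}F\Big)^{5/2}\sqrt{6\pi na^3},\qquad\omega_k\ll\eta U.\tag{27}$$

## VII. Conclusion

We have carried the theory of waves in a uniform magnetized BEC beyond the self-consistent field approximation, for any integer spin.

Spin waves contribute to the ground-state energy at the same order as density waves. The LHY energy is given by (13) at zero field and by (19) and (21) at arbitrary field. The frozen-dipole formula is a strict lower bound on its many-body part and is recovered only for $\Delta\gg gn$. For spin-1 droplets at zero field it is too small by more than a factor of two, both near the threshold and in the main example of Refs. [16,17].

Spin waves also change the law of sound damping. At zero field the decay rate along the magnetization is proportional to $k$, with the coefficient (25).

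These are results of Bogoliubov perturbation theory at first order in $\sqrt{na^3}$. We have not bounded the higher orders, which in the damping may contain logarithms of $k$. We have not calculated the damping for oblique propagation. The statements about droplets rely in addition on the two prescriptions named in Sec. V C.

## Appendix A: Cubic terms of the Hamiltonian

At small $k$ the gapped modes $j\ge2$ cannot appear in the final state, so they do not enter the lowest-order decay amplitude. We may therefore restrict the field to locally polarized states,

$$\psi=\sqrt{\tilde n}\,e^{i\varphi}(1+|\zeta|^2)^{-F}e^{\zeta\hat s_-}|F\rangle,\qquad\tilde n=n+\delta n.$$

Put $\beta=\sqrt{2F\tilde n}\,\zeta/\sqrt{1+|\zeta|^2}$. Up to a total derivative,

$$i\psi^\dagger\partial_t\psi=-\tilde n\,\partial_t\varphi+i\beta^*\partial_t\beta,$$

so these variables are canonical. They agree with those of Sec. III at linear order, and the amplitude on the energy shell does not depend on this choice. The spin density takes the Holstein–Primakoff form

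$$f_z=F\tilde n-|\beta|^2,\qquad f_x+if_y=\beta\sqrt{2F\tilde n-|\beta|^2}.$$

With $\mathbf j=\operatorname{Im}\beta^*\nabla\beta$, the kinetic energy density is

$$\frac1{2m}\Big[(\nabla\sqrt{\tilde n})^2+\tilde n\Big(\nabla\varphi+\frac{\mathbf j}{\tilde n}\Big)^2+\frac{\tilde n}{2F}\Big|\nabla\frac{\mathbf f}{\tilde n}\Big|^2\Big].$$

The contact energy $\tilde g_{2F}\tilde n^2/2$ has no cubic part. Let $\delta\mathbf f$ be the linear part of $\mathbf f$, and put $\mathbf h_{\mathbf q}=-D\hat{\mathbf q}(\hat{\mathbf q}\cdot\delta\mathbf f_{\mathbf q})$. The complete cubic energy density is

$$h_z|\beta|^2-\frac{\delta n}{2n}\,\mathbf h_\perp\!\cdot\delta\mathbf f_\perp+\frac{\nabla\varphi\cdot\mathbf j}m-\frac{\nabla\delta n\cdot\nabla|\beta|^2}{4mn}+\frac{\delta n(\nabla\varphi)^2}{2m}-\frac{\delta n(\nabla\delta n)^2}{8mn^2}.\tag{A1}$$

Scale all three momenta with $k$ at fixed directions. The fields $\delta n$ and $\mathbf h$ contain only $x$, so by (24) they scale as $k^{1/2}$. The fields $\varphi$ and $\beta$ scale as $k^{-1/2}$. The first term in (A1) is then $O(k^{-1/2})$, and all the others are $O(k^{1/2})$ or smaller. The incoming phonon has $\beta=0$ and $h_z=-DF\,\delta n$, so the first term gives (23).

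The energy shell also has a tail where both quanta are slow, $q_\perp=O(k)$ and $q\simeq|q_z|\gg k$. There their amplitudes are $O(k^{1/2}/q)$, since $\omega_-\le\omega_k$. Their components $\delta n$, $\varphi$ and $\mathbf h$ carry at least one further factor $k/q$.

On this tail the first vertex is $O(k^{3/2}/q^2)$ and the others are $O(k^{3/2}/q)$. The phase space is $O(k)\,dq_z$. The omitted terms, including interference, therefore contribute $O(k^2)$ to the rate.

## Appendix B: The decay integral

For the linear branches, $y=m\omega^2$ is an eigenvalue of $q^2W$. The characteristic equation can be written as

$$(y-G\rho)(y-\eta U\rho)=(G+U)\,q_z^2\,(y-\kappa\rho),\qquad\kappa=\frac{\eta GU}{G+U}.$$

Put $Y=y-\kappa\rho$, $\alpha_1=G-\kappa>0$ and $\alpha_2=\eta U-\kappa>0$. Then

$$\frac{(Y-\alpha_1\rho)(Y-\alpha_2\rho)}Y=(G+U)\,q_z^2.$$

For $q_z\ne0$ and $\rho>0$, one root lies in $0<Y<\rho\min\alpha_i$. There the left side decreases with $Y$ and increases with $\rho$. The other root lies in $Y>\rho\max\alpha_i$, where both monotonicities are reversed. In either case $Y$ increases with $\rho$, so $\partial_\rho y\ge\kappa$. On the energy shell this gives

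$$\partial_\rho(\omega+\omega')\ge\frac\kappa{2m}\Big(\frac1\omega+\frac1{\omega'}\Big)=\frac{\kappa\,\omega_k}{2m\,\omega\omega'}.\tag{B1}$$

Each channel thus has at most one root $\rho$ for given $q_z$. At $\rho=0$ we have $\omega_-=0$ and $\omega_+=c_\parallel|q_z|$, which determines the open channels:

- The $(-,-)$ channel is open for all $q_z$.
- A mixed channel is open when the fast quantum has $|q_z|<k$.
- The $(+,+)$ channel has only collinear solutions, on which $Z_+=0$. It is the Beliaev channel and does not contribute at this order.

Since $Z_->0$ almost everywhere, the $(-,-)$ channel gives $J>0$.

By (B1), the integrand in (26) is at most

$$\frac{2m\,ZZ'c^2c'^2}{\kappa\,\omega_k}.\tag{B2}$$

This expression is bounded. It also decays as $q_z^{-4}$, because $c\le\omega_k/|q_z|$ and $c'\le\omega_k/|k-q_z|$. Hence $J<\infty$.

Finally, for small $\varepsilon_{dd}$ we have $Z_+=O(\varepsilon_{dd}^2)$ and $mc_-^2\le\eta U=O(\kappa)$. The bound (B2) then shows that the mixed channels contribute $O(\varepsilon_{dd}^2)$ to $J$.
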